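\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage,cite}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\prox}{prox}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vnorm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\title{\bf\large Minimax line spectral denoising without separation}
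\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a mixture of $k$ complex sinusoids can be recovered from $n$ samples in white Gaussian noise of variance $\sigma^2$, with no assumption on the frequencies or amplitudes. A single semidefinite program, which does not use $k$, has mean-squared error (MSE) $O(\sigma^2k\log(en/k)/n)$. This rate is optimal for every $k\le n$. The guarantee extends to all signals that are close to satisfying a linear recurrence of order $k$. Earlier bounds depended on the amplitudes, required separated frequencies, or lost up to three logarithmic factors. We also find the constant: the minimax MSE is $(1+o(1))\sigma^2k\log(n/k)/n$ as $k/n\to0$, and for mixtures of sinusoids it is attained in polynomial time, again without knowledge of $k$. In contrast, atomic norm soft thresholding has worst-case MSE at least $(1-2/n)\sigma^2$ on two sinusoids, however it is tuned.
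\end{abstract}

\section{Introduction}

Two sinusoids whose frequencies nearly coincide cannot be told apart from noisy samples, but their sum may still be easy to estimate. It is therefore natural to ask whether close or off-grid frequencies make the \emph{denoising} of a line spectral signal any harder than the denoising of a sparse vector.

Bhaskar, Tang and Recht~\cite{btr} proposed Atomic norm Soft Thresholding (AST) for this problem. For a signal with amplitudes $c_l$ they bounded its MSE by a multiple of $\sigma\sqrt{\log(n)/n}\sum_l|c_l|$, and they asked for faster rates and for the minimax rate. They later obtained $O(\sigma^2k\log(n)/n)$ for frequencies separated by $4/n$~\cite{tbr}. Without separation, the best bound we know of is due to Ostrovskii~\cite{ost}, whose tractable estimator has error
\begin{equation}\label{eq:ost}
O\Big(\frac{\sigma^2}{n}\big(k\log(en)+\log(1/\delta)\big)\log^2(ek)\,\log(en/k)\Big)
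\end{equation}
with probability $1-\delta$.

We show that line spectra are no harder to denoise than sparse vectors, even in the leading constant. Our estimator fits a subspace to the windows of the signal at each dyadic window length. Fitting these subspaces separately would pay for locating the frequencies once per length. We link them by a semidefinite inequality, and this cost is then paid only once.

\subsection{Outline and summary of results}

We observe $y=x^\star+w\in\C^n$, where $w$ has independent circular complex Gaussian entries with $\E|w_t|^2=\sigma^2$. Let $a_m(f)=(e^{\ii2\pi tf})_{t=0}^{m-1}$ and define
\begin{align*}
\cL_k&=\Big\{\sum_{l=1}^kc_la_n(f_l):\ c_l\in\C,\ f_l\in[0,1]\Big\},\\
\cX_k&=\Big\{x\in\C^n:\ \text{for some }q\in\C^{k+1}\setminus\{0\},\ \sum_{j=0}^kq_jx_{t+j}=0\text{ for all }0\le t<n-k\Big\}.
\end{align*}
The class $\cX_k$ contains the line spectral signals $\cL_k$. It also allows damped and polynomially modulated components.

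\paragraph*{Denoising without separation.} Section~\ref{sec:abstract} gives abstract denoising bounds. In Section~\ref{sec:sdp} we specialize them to a semidefinite program (SDP) that we call \emph{Nested Subspace Thresholding} (NST). Its only inputs are $y$ and $\sigma$.

\begin{theorem}\label{thm:rate}
For every $x^\star\in\C^n$ and $\delta\in(0,1)$, with probability at least $1-\delta$ the NST estimate satisfies
\[
\vnorm{\hat x-x^\star}_2^2\le C\min_{0\le k\le n}\ \min_{x\in\cX_k}\Big\{\vnorm{x-x^\star}_2^2+\sigma^2k\log\frac{en}{k}\Big\}+C\sigma^2\log\frac2\delta ,
\]
where $C$ is absolute and $k\log(en/k)=0$ for $k=0$. In particular, for $1\le k\le n$ and $x^\star\in\cX_k$,
\[
\frac1n\E\vnorm{\hat x-x^\star}_2^2\le C\sigma^2\,\frac{k\log(en/k)}{n}.
\]
\end{theorem}

For $k\ge1$ and small $\delta$, this matches in $n$, $k$ and $\delta$ the lower bound that holds already for frequencies on the Fourier grid (see~\cite[Section~1]{ost}). It also contains the bound of~\cite{btr}, up to a constant factor and an additive $O(\sigma^2/n)$. Indeed, if $\sum_l|c_l|=B$, then sampling $j$ components with probabilities $|c_l|/B$ produces a point of $\cL_j$ within squared distance $nB^2/j$ of $x^\star$, while $\vnorm{x^\star}_2^2\le nB^2$. One then optimizes over $j\ge0$.

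\paragraph*{The exact constant.} In Section~\ref{sec:sharp} we use NST as a pilot for an estimator that is asymptotically minimax.

\begin{theorem}\label{thm:sharp}
There is a randomized polynomial-time estimator, with inputs $y$ and $\sigma$ only, such that for all $1\le k\le n$ and $x^\star\in\cL_k$,
\[
\frac1n\E\vnorm{\hat x-x^\star}_2^2\le\Big(1+\frac{C}{\log^{1/26}(en/k)}\Big)\,\sigma^2\,\frac{k\log(en/k)}{n}.
\]
As $k/n\to0$, the minimax MSE over $\cL_k$ is $(1+o(1))\,\sigma^2k\log(n/k)/n$.
\end{theorem}

Appendix~\ref{app:damped} shows that the minimax MSE over $\cX_k$ has the same asymptotics. That argument does not give an efficient estimator.

\paragraph*{The limits of AST.} No improved analysis of AST could give these results. Let $\vnorm{\cdot}_\A$ be the norm whose unit ball is the convex hull of the atoms $e^{\ii\phi}a_n(f)$. The AST estimate $\hat x_\tau$ minimizes $\frac12\vnorm{x-y}_2^2+\tau\vnorm{x}_\A$. We prove the following in Section~\ref{sec:ast}.

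\begin{theorem}\label{thm:ast}
Let $n\ge3$ and $0<\Delta<1/(n-1)$. Let $x^\star_t=R\sin\big(\pi\Delta(\frac{n-1}2-t)\big)$, a signal in $\cL_2$ with frequency separation $\Delta$. Then
\[
\liminf_{R\to\infty}\ \frac1n\E\inf_{\tau\ge0}\vnorm{\hat x_\tau-x^\star}_2^2\ge\Big(1-\frac2n\Big)\sigma^2 .
\]
\end{theorem}

\paragraph*{Conventions.} In the proofs we scale so that $\sigma=1$, and we write
\[
\Lambda=\log(en/k),\qquad K=k\Lambda .
\]
The letter $C$ denotes absolute constants. Inner products are real: $\ip XZ=\Re\tr(Z^*X)$. Singular values are $s_1\ge s_2\ge\cdots$, and $\vnorm\cdot_*$ is their sum. The \emph{row projection} of a matrix $X$ is the orthogonal projection $\Pi$ of least rank with $X\Pi=X$. For $v\in\C^\ell$, the $m\times(\ell-m+1)$ Hankel matrix $H_m(v)=(v_{i+j})$ has the length-$m$ windows of $v$ as its columns, so $\vnorm{H_m(v)}_F\le\sqrt m\vnorm v_2$. Running times are polynomial in $n$ and $\log(2+\vnorm y_2/\sigma)$, with singular value decompositions and Gaussian sampling as primitives.

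\section{Abstract Denoising with Matrix Liftings}\label{sec:abstract}

Let $(\cH_m)_{m\in\cM}$ be a finite family of linear maps from $\C^n$ to matrices such that
\begin{equation}\label{eq:iso}
\sum_m\vnorm{\cH_m(x)}_F^2=\vnorm x_2^2\quad\text{for all }x.
\end{equation}
Let $\cK$ be a compact convex set of tuples $A=(A_m)$ with $0\preceq A_m\preceq I$. We think of $A_m$ as a relaxed projection onto the column space of $\cH_m(x^\star)$. Put
\[
\tr A=\sum_m\tr A_m,\qquad \cE_A(v)=\sum_m\vnorm{A_m^{1/2}\cH_m(v)}_F^2 .
\]
For $\tau\ge0$ we balance captured energy against dimension:
\begin{equation}\label{eq:nst}
\hat A\in\arg\max_{A\in\cK}\ \cE_A(y)-\tau\tr A,\qquad \hat x=\sum_m\cH_m^*\big(\hat A_m\cH_m(y)\big).
\end{equation}
The objective is linear in $A$.

\begin{proposition}\label{prop:abstract}
Suppose $y=x+v$, and suppose $P\in\cK$ satisfies $P_m\cH_m(x)=\cH_m(x)$ for all $m$. Let $\Pi_m$ be the row projection of $\cH_m(x)$, and let $\zeta(v)^2=\sum_m\vnorm{\cH_m(v)\Pi_m}_F^2$. Then
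\[
\vnorm{\hat x-x}_2^2\le2\tau\tr P+4\zeta(v)^2+3\cE_{\hat A}(v)-2\tau\tr\hat A .
\]
\end{proposition}

\begin{proof}
Write $X_m=\cH_m(x)$, $V_m=\cH_m(v)$ and $\alpha^2=\sum_m\vnorm{(I-\hat A_m)^{1/2}X_m}_F^2$. By~\eqref{eq:iso}, $\hat A$ minimizes $\sum_m\vnorm{(I-A_m)^{1/2}(X_m+V_m)}_F^2+\tau\tr A$. At $A=P$ this is at most $\vnorm v_2^2+\tau\tr P$. Expanding its value at $\hat A$ gives
\[
\alpha^2+2\sum_m\ip{(I-\hat A_m)X_m}{V_m}\le\cE_{\hat A}(v)+\tau\tr P-\tau\tr\hat A .
\]
Since $X_m=X_m\Pi_m$, we may replace $V_m$ by $V_m\Pi_m$ in the cross term. Its absolute value is thus at most $2\alpha\zeta(v)\le\alpha^2/2+2\zeta(v)^2$, and so
\[
\alpha^2\le4\zeta(v)^2+2\cE_{\hat A}(v)+2\tau\tr P-2\tau\tr\hat A .
\]
Finally, by~\eqref{eq:iso} and the convexity of $|\cdot|^2$, applied in an eigenbasis of each $\hat A_m$,
\[
\vnorm{\hat x-x}_2^2\le\sum_m\vnorm{\hat A_mV_m-(I-\hat A_m)X_m}_F^2\le\cE_{\hat A}(v)+\alpha^2.\qedhere
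\]
\end{proof}

Solving~\eqref{eq:nst} only to additive accuracy $\epsilon$ adds $2\epsilon$ to this bound.

\subsection{Sorted Singular Value Shrinkage}

For the exact constant we also need a matrix form of the SLOPE estimator~\cite{slope,sucandes}. Fix $\lambda_1\ge\dots\ge\lambda_m>0$. On $m\times m'$ matrices with $m\le m'$, define
\[
\vnorm X_\lambda=\sum_i\lambda_is_i(X),\qquad \rho_\lambda(W)^2=\sum_i\big(s_i(W)-\lambda_i\big)_+^2 .
\]
Let $\prox_\lambda(Y)$ minimize $\frac12\vnorm{X-Y}_F^2+\vnorm X_\lambda$. It is computed by applying the vector SLOPE map to the singular values of $Y$. Part~(i) below follows the argument of~\cite[Proposition~1]{btr}, and part~(ii) uses the subgradient comparison of~\cite{oh}.

\begin{lemma}\label{lem:prox}
Let $\hat X=\prox_\lambda(X+W)$.

(i) $\vnorm{\hat X-X}_F^2\le4\vnorm X_\lambda+\rho_\lambda(W)^2$.

(ii) Let $X$ be fixed, with rank $r$, column projection $U$ and row projection $V$. If $\E W=0$, then
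\[
\E\vnorm{\hat X-X}_F^2\le\sum_{i\le r}\lambda_i^2+\E\big[\vnorm{UW}_F^2+\vnorm{WV}_F^2+2\rho_\lambda(W)^2\big]+2\sum_{i\le m-r}(\lambda_i-\lambda_{i+r})^2 .
\]
\end{lemma}

\begin{proof}
By von Neumann's trace inequality, a matrix $G$ with $s_i(G)\le\lambda_i$ for all $i$ satisfies $\ip GZ\le\vnorm Z_\lambda$ for all $Z$.

(i) Truncating singular values gives $W=W'+W''$ with $s_i(W')\le\lambda_i$ and $\vnorm{W''}_F=\rho_\lambda(W)$. Put $E=\hat X-X$. Since $W-E$ is a subgradient of $\vnorm\cdot_\lambda$ at $\hat X$,
\[
\vnorm E_F^2\le\ip WE+\vnorm X_\lambda-\vnorm{\hat X}_\lambda\le\rho_\lambda(W)\vnorm E_F+2\vnorm X_\lambda .
\]
The claim follows from $2\rho_\lambda(W)\vnorm E_F\le\rho_\lambda(W)^2+\vnorm E_F^2$.

(ii) Let $G_0=\sum_{i\le r}\lambda_iu_iv_i^*$, where $u_i,v_i$ are the singular vectors of $X$. Let $W_\perp=(I-U)W(I-V)$, and form $G_\perp$ by truncating the $i$th singular value of $W_\perp$ at $\lambda_{i+r}$. Then $G=G_0+G_\perp$ is a subgradient at $X$, so $X=\prox_\lambda(X+G)$. Proximal maps are nonexpansive, hence
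\[
\vnorm{\hat X-X}_F^2\le\vnorm{W-G}_F^2=\vnorm{W-W_\perp-G_0}_F^2+\sum_{i\le m-r}\big(s_i(W_\perp)-\lambda_{i+r}\big)_+^2 .
\]
Take expectations, using $\vnorm{W-W_\perp}_F^2\le\vnorm{UW}_F^2+\vnorm{WV}_F^2$ and $s_i(W_\perp)\le s_i(W)$.
\end{proof}

\section{Application to Line Spectra}

\subsection{SDP for Nested Subspace Thresholding}\label{sec:sdp}

Let $M$ be the power of two with $2M\le n+1<4M$, and let $\cM=\{1,2,4,\dots,M\}$. Set $\cH_M(x)=H_M(x)/\sqrt M$. For $m<M$, let $\cH_m(x)$ consist of the first $m$ and the last $m$ columns of $H_m(x)$, divided by $\sqrt{2m}$. These $2m$ columns have distinct indices.

To check~\eqref{eq:iso}, put $s=t+1$ and $s'=n-t$. The first $m$ columns of $\cH_m(x)$ give $|x_t|^2$ the weight
\[
\frac{\min(s,2m-s)_+}{2m}=\Big(1-\frac s{2m}\Big)_+-\Big(1-\frac sm\Big)_+ .
\]
The sum over $m<M$ telescopes to $(1-s/M)_+$. The last columns likewise give $(1-s'/M)_+$, and $\cH_M$ gives $\min(s,s',M)/M$. Since $s+s'\ge2M$, the three weights add up to one.

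NST is the estimator~\eqref{eq:nst} with these maps, with $\tau=4000\sigma^2$, and with
\begin{equation}\label{eq:K}
\cK=\left\{(A_m)_{m\in\cM}:\ 0\preceq A_m\preceq I_m,\quad A_{2m}\preceq\begin{bmatrix}A_m&0\\0&A_m\end{bmatrix}\text{ for }m<M\right\}.
\end{equation}
This is an SDP with $O(n^2)$ variables. We have not tried to optimize the numerical constant.

\begin{lemma}\label{lem:feasible}
For each $x\in\cX_k$ there is $P\in\cK$ with $P_m\cH_m(x)=\cH_m(x)$ for all $m$ and
\[
\sum_m\rank\cH_m(x)\le\tr P\le3K .
\]
\end{lemma}

\begin{proof}
Fix a recurrence $q$ for $x$. Let $S_m\subset\C^m$ be the space of its solutions of length $m$, and let $P_m$ be the orthogonal projection onto $S_m$. The shifts of $q$ are linearly independent, so $\dim S_m=\min(m,k)$. The columns of $H_m(x)$ lie in $S_m$. Both halves of a vector in $S_{2m}$ lie in $S_m$, so $P\in\cK$. For $k\ge1$ we have $\tr P\le2k+k(1+\log_2(n/k))\le3K$, and for $k=0$ we have $P=0$.
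\end{proof}

\subsection{Choosing the penalty}

Our choice of $\tau$ contains no logarithm. It rests on the next lemma, which is where the nesting constraint is used. The proof is in Appendix~\ref{app:noise}.

\begin{lemma}[Captured Noise]\label{lem:noise}
For $u\ge0$, with probability at least $1-e^{-u}$,
\[
\cE_A(w)\le1224\tr A+48u\quad\text{for all }A\in\cK .
\]
\end{lemma}

We also use an elementary fact. If $Z=w^*Qw$, where $Q$ is Hermitian with eigenvalues $\mu_j\in[0,1]$, then
\begin{equation}\label{eq:mgf}
\E e^{Z/2}=\prod_j(1-\mu_j/2)^{-1}\le2^{\E Z}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $(k,x)$ attain the minimum in the theorem; this pair is not random. Apply Proposition~\ref{prop:abstract} with $v=w+x^\star-x$ and with $P$ from Lemma~\ref{lem:feasible}. Both $\cE_A$ and $\zeta^2$ are nonnegative quadratic forms bounded by $\vnorm\cdot_2^2$. Therefore
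\[
\vnorm{\hat x-x}_2^2\le6\tau K+14\vnorm{x^\star-x}_2^2+8\zeta(w)^2+\big(6\cE_{\hat A}(w)-2\tau\tr\hat A\big).
\]
Since $6\cdot1224<2\tau$, the last bracket is at most $288u$ with probability at least $1-e^{-u}$.

Each of the $m$ rows of $\cH_m(w)$ has independent entries of variance at most $1/m$. Thus $\E\zeta(w)^2\le\sum_m\rank\Pi_m\le3K$. By~\eqref{eq:mgf}, $\zeta(w)^2\le6K+2u$ with probability at least $1-e^{-u}$. Taking $u=\log(2/\delta)$ and using the triangle inequality proves the first claim. The second follows by integrating the tail.
\end{proof}

If $k$ is known and $\sigma$ is not, one can take $\tau=0$ and add the constraint $\tr A\le3K$. The same proof then gives the bound of Theorem~\ref{thm:rate} for that $k$.

\subsection{Attaining the exact constant}\label{sec:sharp}

Throughout this subsection $x^\star\in\cL_k$. We estimate the central samples by shrinking one wide Hankel matrix, and then show that the samples near the ends cost very little. We need two lemmas, proved in Appendices~\ref{app:noise} and~\ref{app:lev}.

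\begin{lemma}[Hankel Noise]\label{lem:hankel}
Let $g\in\C^\ell$ be standard complex Gaussian, $m\le\ell$, $0<\eta\le1$ and $a\ge1$. Put
\[
\mu_i=\Big[(1+\eta)\Big(\log\frac mi+\frac\ell m\log\big(1+\tfrac1\eta\big)\Big)\Big]^{1/2},\qquad1\le i\le m .
\]
Then $\E\sum_i\big(s_i(H_m(g)/\sqrt m)-\mu_i-a\big)_+^2\le2e^{-a^2}$.
\end{lemma}

\begin{lemma}[Leverage Near the Ends]\label{lem:lev}
Let $P_N$ be the orthogonal projection onto the span of $a_N(f_1),\dots,a_N(f_k)$, for arbitrary real $f_l$. Then for $1\le T\le N$,
\[
\sum_{t<T}(P_N)_{tt}\le Ck\sqrt{T/N}.
\]
\end{lemma}

\begin{proposition}[The Ends]\label{prop:ends}
For each integer $1\le T\le n/8$, the samples $x^\star_t$ with $T/2<t+1\le T$ can be estimated in polynomial time, without knowledge of $k$, with total expected squared error at most $CK(T/n)^{1/24}$.
\end{proposition}

\begin{proof}
\emph{The estimator.} Draw an independent copy $z$ of $w$. Then $y'=y+z$ and $y''=y-z$ are independent observations of $x^\star$ with noise variance $2$. Let $\tilde x$ be the NST estimate from $y'$.

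Put $\gamma=T/n$, $b=\lceil\gamma^{-1/12}\rceil$ and $m=bT$, so that $m\le n/2$. Let left multiplication by $E_1$ keep the first $T$ rows of a matrix, and let right multiplication by $E_2$ keep the first $T$ columns. Choose $A$ with $0\preceq A\preceq I_m$ to minimize, up to an additive error of $1$,
\begin{equation}\label{eq:endprog}
\frac1m\vnorm{(I-A)H_m(\tilde x)}_F^2+\sqrt b\,\tr(E_1AE_1^*).
\end{equation}
Write $Y=H_m(y'')E_2/\sqrt T=X+W$, where $X=H_m(x^\star)E_2/\sqrt T$. With $\lambda_i=4\sqrt{b\log(en/i)}$, we estimate $E_1X$ by
\[
\hat X=E_1AY+\prox_\lambda\big(E_1(I-A)Y\big).
\]

\emph{The linear term.} Compare $A$ with $P_m$ in~\eqref{eq:endprog}. By Lemma~\ref{lem:lev}, the value at $A$ is at most $\Gamma:=\vnorm{\tilde x-x^\star}_2^2+Ck$. Theorem~\ref{thm:rate} gives $\E\Gamma\le CK$. Since $W$ is independent of $A$ and $A^2\preceq A$,
\begin{equation}\label{eq:linear}
\E\vnorm{E_1AW}_F^2=2\E\vnorm{E_1A}_F^2\le2\E\tr(E_1AE_1^*)\le CK/\sqrt b .
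\end{equation}

\emph{The shrinkage term.} This term estimates $R=E_1(I-A)X$, which has rank at most $k$. The triangle inequality gives $\vnorm{(I-A)H_m(x^\star)}_F\le2\sqrt{m\Gamma}$. With $N=n-m+1\ge n/2$, we have $H_m(x^\star)=H_m(x^\star)P_N^{\mathsf T}$, and Lemma~\ref{lem:lev} gives $\vnorm{P_N^{\mathsf T}E_2}_F^2\le Ck\sqrt\gamma$. The nuclear norm of a product is at most the product of the Frobenius norms, so
\[
\vnorm R_F\le2\sqrt{b\Gamma},\qquad\vnorm R_*\le C\sqrt{b\Gamma k}\,\gamma^{1/4}.
\]
Since $\sum_{i\le k}\log^2(en/i)\le5k\Lambda^2$, H\"older's inequality yields
\[
\vnorm R_\lambda\le\Big(\sum_{i\le k}\lambda_i^4\Big)^{1/4}\vnorm R_*^{1/2}\vnorm R_F^{1/2}\le Cb\gamma^{1/8}\sqrt{K\Gamma}.
\]

The noise in this term satisfies $s_i(E_1(I-A)W)\le s_i(W)$. Apply Lemma~\ref{lem:hankel} to $W^{\mathsf T}/\sqrt2$, which has $T$ rows and $\ell=m+T-1\le2bT$. Take $\eta=1$ and $a=\sqrt b$. Then $\mu_i^2\le3b\log(en/i)$, so $\sqrt2(\mu_i+a)\le\lambda_i$ and $\E\rho_\lambda(E_1(I-A)W)^2\le4e^{-b}$. Now~\eqref{eq:linear} and Lemma~\ref{lem:prox}(i) give
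\[
\E\vnorm{\hat X-E_1X}_F^2\le CK\big(b^{-1/2}+b\gamma^{1/8}\big)\le CK\gamma^{1/24}.
\]

Each sample in question fills an antidiagonal of $\sqrt T\,E_1X$ of length more than $T/2$. Averaging $\sqrt T\hat X$ over these antidiagonals gives total squared error at most $2\vnorm{\hat X-E_1X}_F^2$.
\end{proof}

\begin{proposition}\label{prop:eta}
For each $0<\eta\le1$ there is a polynomial-time estimator, not depending on $k$, with
\[
\E\vnorm{\hat x-x^\star}_2^2\le(1+C\eta)K+C\eta^{-25}k .
\]
\end{proposition}

\begin{proof}
Let $L=8\eta^{-24}$. If $n<L$, return $y$. Otherwise let $m$ be the power of two with $n/(2L)<m\le n/L$.

Estimate the first $m$ samples by Proposition~\ref{prop:ends} with $T=1,2,4,\dots,m$. Time reversal preserves $\cL_k$, so the last $m$ samples can be treated in the same way. Summing a geometric series bounds the total error on these samples by $CKL^{-1/24}\le C\eta K$.

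For the other samples, let $X=H_m(x^\star)/\sqrt m$, which has rank $r\le k$, and let $W=H_m(w)/\sqrt m$. Take $\lambda_i=\mu_i+1$, with $\mu_i$ from Lemma~\ref{lem:hankel} for $\ell=n$, and compute $\hat X=\prox_\lambda(X+W)$. Each remaining sample occurs exactly $m$ times in $\sqrt mX$. Averaging the antidiagonals of $\sqrt m\hat X$ thus estimates these samples with total squared error at most $\vnorm{\hat X-X}_F^2$.

We bound the terms in Lemma~\ref{lem:prox}(ii). Since $\lambda_i^2\le(1+\eta)\mu_i^2+2/\eta$ and $\sum_{i\le k}\log(n/i)\le K$,
\[
\sum_{i\le r}\lambda_i^2\le(1+\eta)^2K+CLk/\eta .
\]
Next, $\E\vnorm{UW}_F^2\le rn/m\le2Lk$, $\E\vnorm{WV}_F^2=r$, and $\E\rho_\lambda(W)^2\le1$. Finally, $\mu_i\ge1$ for all $i$, so
\[
\lambda_i-\lambda_{i+r}=\frac{(1+\eta)\log(1+r/i)}{\mu_i+\mu_{i+r}}\le\log(1+r/i).
\]
The squares of these differences sum to at most $r\int_0^\infty\log^2(1+1/u)\,du\le Cr$. Adding the bounds proves the claim.
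\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
To remove the choice of $\eta$, let $J=\lceil\log^{1/26}(en)\rceil$ and draw a fresh copy $z$ of $w$. The observations $y+z/\sqrt J$ and $y-\sqrt Jz$ are independent, with noise variances $1+1/J$ and $1+J$. From the first, compute the estimates of Proposition~\ref{prop:eta} for $\eta=1,1/2,\dots,1/J$. Let $\hat x$ be the orthogonal projection of the second onto their span. For every $j\le J$,
\[
\E\vnorm{\hat x-x^\star}_2^2\le(1+1/J)\big((1+C/j)K+Cj^{25}k\big)+J(J+1).
\]
Take $j=\lceil\Lambda^{1/26}\rceil$. Since $K\ge\log(en)\ge\Lambda$, the right side is at most $(1+C\Lambda^{-1/26})K$.

For the lower bound, note that $\cL_k$ contains all real $k$-sparse combinations of the orthonormal Fourier basis. For these signals the real parts of the Fourier coefficients of $y$ are sufficient, and they have noise variance $s^2=1/2$. The minimax squared error for real $k$-sparse vectors is $(2+o(1))s^2k\log(n/k)$ as $k/n\to0$ (see~\cite{dj} and~\cite[Chapter~8]{johnstone}). This matches the upper bound.
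\end{proof}

\subsection{AST on two close frequencies}\label{sec:ast}

\begin{proof}[Proof of Theorem~\ref{thm:ast}]
Put $N=n-1$, $\omega=\pi\Delta$ and $x=x^\star/R$. Since $x_N=-x_0$, we may extend $x$ by $x_{t+N}=-x_t$ and write $x=\sum_{j=0}^{N-1}c_ja_n(f_j)$ with $f_j=(j+\frac12)/N$. The expression $x_{t+1}+x_{t-1}-2\cos(\omega)x_t$ vanishes for $0<t<N$. At $t=0$ it equals $-2\sin(\omega)\cos(\omega N/2)$, because $x_{-1}=x_1$. Taking Fourier coefficients gives
\[
c_j=\frac{\sin(\omega)\cos(\omega N/2)}{N(\cos\omega-\cos2\pi f_j)}>0,
\]
where positivity follows from $0<\omega<\pi/N$. Since $x_0\le\vnorm x_\A\le\sum_jc_j=x_0$, we have $\vnorm x_\A=\sum_jc_j$.

The dual norm is $\vnorm z_\A^*=\max_f|a_n(f)^*z|$. Suppose that
\begin{equation}\label{eq:aligned}
\ip xz=\vnorm x_\A\vnorm z_\A^* .
\end{equation}
Then $a_n(f_j)^*z=\vnorm z_\A^*$ for every $j$. The polynomial $\sum_tz_t\xi^t-\vnorm z_\A^*$ has degree at most $N$ and vanishes at all roots of $\xi^N+1$. Hence $z_1=\dots=z_{N-1}=0$.

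Now fix $w$, and suppose that $\hat x_\tau-Rx$ converges to a vector $e$ along a sequence of pairs $(R,\tau)$ with $R\to\infty$. The optimality conditions for AST imply $\ip{\hat x_\tau}{y-\hat x_\tau}=\vnorm{\hat x_\tau}_\A\vnorm{y-\hat x_\tau}_\A^*$. Dividing by $R$ and passing to the limit gives~\eqref{eq:aligned} with $z=w-e$. So $e_t=w_t$ for $0<t<N$. Every bounded sequence of errors has a convergent subsequence, and therefore
\[
\liminf_{R\to\infty}\ \inf_{\tau\ge0}\vnorm{\hat x_\tau-Rx}_2^2\ge\sum_{t=1}^{n-2}|w_t|^2 .
\]
Fatou's lemma finishes the proof.
\end{proof}

\section{Related Work}

The closest work is that of Ostrovskii~\cite{ost}, which builds on~\cite{jn,hjno}. It addresses Nemirovski's questions~\cite{nem} about the minimax risk over $\cX_k$ and the existence of a tractable estimator. Theorem~\ref{thm:rate} closes the gap left by~\eqref{eq:ost}. These papers fit convolution filters, and we borrow three ideas from them. The first is to control the cross term through a fixed subspace determined by the signal. The second is to cover the ends by windows of geometrically decreasing length. The third, from~\cite{ost}, is to use the Christoffel function $a_m(f)^*P_ma_m(f)/m$. The main new ingredient is the coupling of the scales in~\eqref{eq:K}, together with Lemma~\ref{lem:noise}.

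Low-rank approximation of a Hankel matrix followed by antidiagonal averaging is the basic step of Cadzow's method~\cite{cadzow} and of singular spectrum analysis~\cite{ssa}. The relaxation of a projection to $0\preceq A\preceq I$ is standard in principal component analysis~\cite{fantope}. Counting subtrees to save a logarithm is familiar from model-based compressed sensing~\cite{model}. Su and Cand\`es~\cite{sucandes} showed that sorted penalties attain the exact constant adaptively for sparse vectors. Splitting a Gaussian observation and aggregating estimates are standard devices~\cite{nem}.

It is known that atomic norm minimization fails to identify two close spikes of opposite sign~\cite{dp}, and the explicit decomposition in this case is studied by Condat~\cite{condat}. Oymak and Hassibi~\cite{oh} describe the small-noise risk of proximal denoisers through the subdifferential. Theorem~\ref{thm:ast} combines these two ideas.

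Fourier interpolation without a frequency gap~\cite{ckps,ccsw} concerns sample complexity under adversarial noise. That literature has leverage bounds of order $k/(1-|t|)$ on $[-1,1]$~\cite{emm}, and Zhang~\cite{zhang} recently proved sharp extrapolation bounds outside the interval. A bound of order $k/(1-|t|)$ allows mass of order $k$ on every dyadic scale, which is too much for Proposition~\ref{prop:ends}. We therefore prove Lemma~\ref{lem:lev} directly.

\section{Conclusion and Future Work}

Arbitrary line spectra can be denoised in polynomial time with the same asymptotic minimax error as sparse vectors, without separation and without knowledge of the model order. Two questions remain.

\paragraph{Damped Signals} Over $\cX_k$ we attain the optimal rate in polynomial time, but we obtain the optimal constant only by a nonconstructive argument. Lemma~\ref{lem:lev} fails for damped components, so an efficient method must treat the ends differently.

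\paragraph{Practical Tuning} Our numerical constants are large, and the correction factor in Theorem~\ref{thm:sharp} decays slowly. We have run no experiments. It would be useful to find the smallest $\tau$ for which NST retains its guarantee.

\appendix

\section{Noise Bounds}\label{app:noise}

\subsection{Proof of Lemma~\ref{lem:noise}}

\begin{proof}
\emph{Splitting the noise.} For $r\in\cM$ let $B_r=\{t:r\le\min(t+1,n-t)<2r\}$. These sets partition the samples, and $|B_r|\le2r$. Let $w^{(r)}$ equal $w$ on $B_r$ and zero elsewhere. For $A\in\cK$ define
\[
\hat w_r(f)=\sum_{t\in B_r}w_te^{-\ii2\pi tf},\qquad\kappa_r(f)=\frac{a_r(f)^*A_ra_r(f)}r,\qquad g_r^2=\int_0^1\kappa_r|\hat w_r|^2 .
\]
Let $v_s$ be the length-$r$ window of $w^{(r)}$ that starts at $s\in\mathbb Z$. Then $v_s=\int_0^1\hat w_r(f)e^{\ii2\pi sf}a_r(f)\,df$, so Parseval's identity gives $\sum_sv_s^*A_rv_s=rg_r^2$.

Fix $m\in\cM$ with $m\ge r$. By~\eqref{eq:K}, $A_m$ is dominated by the direct sum of $m/r$ copies of $A_r$. Cut each column of $H_m(w^{(r)})$ into $m/r$ blocks of length $r$. A nonzero window $v_s$ has fewer than $2r$ samples on its left, or fewer than $2r$ on its right. In the first case it can only be the first or second block of a column, and in the second case only one of the last two. So it occurs at most twice, and
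\[
\vnorm{A_m^{1/2}\cH_m(w^{(r)})}_F^2\le\frac1m\vnorm{A_m^{1/2}H_m(w^{(r)})}_F^2\le\frac{2r}m\,g_r^2 .
\]
Also $\cH_m(w^{(r)})=0$ for $r>m$. The triangle inequality and Young's convolution inequality give
\begin{equation}\label{eq:young}
\cE_A(w)\le\sum_m\Big(\sum_{r\le m}\sqrt{2r/m}\;g_r\Big)^2\le\frac2{(1-2^{-1/2})^2}\sum_rg_r^2\le24\sum_rg_r^2 .
\end{equation}

\emph{Passing to a tree.} The dyadic subintervals of $[0,1)$ of lengths $1/r$, $r\in\cM$, form a binary tree. For such an interval $I$ of length $1/r$, put $\beta_I=\sup_I\kappa_r\in[0,1]$ and $Z_I=\int_I|\hat w_r|^2$. Then $\sum_rg_r^2\le\sum_I\beta_IZ_I$.

Testing~\eqref{eq:K} on $a_{2r}(f)$ shows that $\kappa_{2r}\le\kappa_r$. Thus each level set $\{I:\beta_I>\theta\}$ is either empty or a subtree containing the root. Moreover, $\beta_I\le r\int_I\kappa_r+\int_I|\kappa_r'|$ and $r\int_0^1\kappa_r=\tr A_r$. Bernstein's inequality in $L^1$ gives $\int_0^1|\kappa_r'|\le2\pi r\int_0^1\kappa_r$. Hence
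\begin{equation}\label{eq:beta}
\sum_I\beta_I\le(1+2\pi)\tr A .
\end{equation}

\emph{A union bound.} For a rooted subtree $\cT$, put $Z_\cT=\sum_{I\in\cT}Z_I$. This quadratic form lies between $0$ and $\sum_r\vnorm{w^{(r)}}_2^2=\vnorm w_2^2$, and its mean is at most $2|\cT|$. So $\E e^{Z_\cT/2}\le4^{|\cT|}$ by~\eqref{eq:mgf}. The number of rooted subtrees with $j$ nodes is at most the $j$th Catalan number, which is at most $4^j$. Therefore
\[
\mathbb P\big(Z_\cT>7|\cT|+2u\text{ for some }\cT\big)\le e^{-u}\sum_{j\ge1}(16e^{-7/2})^j\le e^{-u}.
\]
Outside this event, for every $A\in\cK$,
\[
\sum_I\beta_IZ_I=\int_0^1Z_{\{I:\beta_I>\theta\}}\,d\theta\le7\sum_I\beta_I+2u .
\]
Combine this with~\eqref{eq:young} and~\eqref{eq:beta}, and note that $24\cdot7(1+2\pi)<1224$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hankel}}

\begin{proof}
Let $W=H_m(g)/\sqrt m$. The unitary Fourier coefficients $\xi_0,\dots,\xi_{\ell-1}$ of $g$ are independent standard complex Gaussians. The unit vectors $u_j=a_m(j/\ell)/\sqrt m$ satisfy $\sum_ju_ju_j^*=(\ell/m)I$. Appending to $H_m(g)$ the windows that wrap around shows that $WW^*\preceq\sum_j|\xi_j|^2u_ju_j^*$.

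For independent random Hermitian matrices $Q_j$ one has $\E\tr e^{\sum_jQ_j}\le\tr\exp(\sum_j\log\E e^{Q_j})$~\cite[Lemma~3.4]{tropp}. Take $Q_j=|\xi_j|^2u_ju_j^*/(1+\eta)$, for which $\log\E e^{Q_j}=\log(1+1/\eta)u_ju_j^*$. We obtain
\[
\E\tr e^{WW^*/(1+\eta)}\le m(1+1/\eta)^{\ell/m}.
\]

Let $F_i=(\frac1i\sum_{j\le i}s_j(W)^2)^{1/2}$, so that $F_i\ge s_i(W)$. By Jensen's inequality the left side above is at least $i\exp(\E F_i^2/(1+\eta))$. Hence $\E F_i\le\mu_i$. The function $F_i$ is $i^{-1/2}$-Lipschitz in $g$, so Gaussian concentration gives $\mathbb P(F_i>\mu_i+u)\le e^{-iu^2}$. Integrating, we get $\E(s_i(W)-\mu_i-a)_+^2\le e^{-ia^2}/i$. The sum over $i$ is at most $2e^{-a^2}$.
\end{proof}

\section{Leverage Bounds}\label{app:lev}

\begin{proof}[Proof of Lemma~\ref{lem:lev}]
Since $\tr P_N\le k$, it suffices to show that
\begin{equation}\label{eq:pointwise}
(P_N)_{tt}\le\frac{Ck}{\sqrt{N(t+1)}}\qquad\text{for }0\le t\le N/2 .
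\end{equation}
Let $m=\lceil N/2\rceil$. We may assume $k<m/2$, since otherwise~\eqref{eq:pointwise} follows from $(P_N)_{tt}\le1$.

\emph{An annihilating filter.} The function $\kappa(f)=a_m(f)^*P_ma_m(f)/m$ takes values in $[0,1]$, has integral at most $k/m$, and equals $1$ at each $f_l$. By the Fej\'er--Riesz theorem, $1-\kappa(f)=|p(e^{\ii2\pi f})|^2$ for a polynomial $p(z)=\sum_{j<m}p_jz^j$ with no zeros in the open unit disk.

For $u\in\C^N$ define $(Fu)_s=\sum_jp_ju_{s+j}$, $0\le s\le N-m$. Then $F$ is a contraction that annihilates each $a_N(f_l)$, so $F^*F\preceq I-P_N$. Since $t\le N-m$, this gives $(P_N)_{tt}\le1-\sum_{j\le t}|p_j|^2$.

Put $h(f,v)=-\log|p(e^{\ii2\pi f-2\pi v})|^2$ and $v_0=1/(2\pi(t+1))$. Using $\sum_j|p_j|^2\le1$, we get
\begin{equation}\label{eq:smooth}
(1-e^{-2})(P_N)_{tt}\le1-\sum_j|p_j|^2e^{-2j/(t+1)}=\int_0^1\big(1-e^{-h(f,v_0)}\big)df\le\int_0^1\min\{1,h(f,v_0)\}\,df .
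\end{equation}

The absence of zeros in the disk has two consequences. First, $h(\cdot,v)$ is the convolution on $\R$ of the periodic function $h_0=-\log(1-\kappa)\ge0$ with the Poisson kernel $v/(\pi(v^2+f^2))$. Second, for $z=e^{\ii2\pi f-2\pi v}$,
\begin{equation}\label{eq:slope}
\partial_vh=4\pi\sum_{p(\xi)=0}\Re\frac z{z-\xi}\le2\pi m,
\end{equation}
because each term is at most $1/2$ when $|z|<|\xi|$.

\emph{The arcs where $\kappa$ is large.} The set $\{\kappa>1/2\}$ is a finite union of open arcs $I$, of total length at most $2k/m<1$. Off these arcs, $h_0\le2\kappa$. Regard each arc as an interval in $\R$, and put $\nu_I=\int_Ih_0$.

At an endpoint $f_I$ of $I$ we have $h_0(f_I)=\log2$. So~\eqref{eq:slope} gives $h(f_I,|I|)\le1+2\pi m|I|$. The Poisson formula gives $h(f_I,|I|)\ge\nu_I/(2\pi|I|)$. Therefore
\[
\nu_I\le C|I|(1+m|I|).
\]
Let $h_I$ be the Poisson integral of $h_0\mathbf 1_I$ at height $v_0$. It has integral $\nu_I$, and at distance $d$ from $I$ it is at most $v_0\nu_I/d^2$. Hence
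\[
\int_\R\min\{1,h_I\}\le\min\big\{\nu_I,\ |I|+4\sqrt{v_0\nu_I}\big\}\le C|I|(1+\sqrt{mv_0}).
\]
Here we use the first entry of the minimum when $m|I|\le1$, and the second otherwise. By periodicity and the subadditivity of $\min\{1,\cdot\}$, the right side of~\eqref{eq:smooth} is at most
\[
\frac{2k}m+\sum_I\int_\R\min\{1,h_I\}\le\frac{Ck}m\Big(1+\sqrt{\frac m{t+1}}\Big).
\]
This proves~\eqref{eq:pointwise}.
\end{proof}

\section{The Minimax Constant for Damped Signals}\label{app:damped}

\begin{proposition}
For $1\le k\le n$ and $\sigma=1$,
\[
\inf_{\hat x}\sup_{x^\star\in\cX_k}\E\vnorm{\hat x-x^\star}_2^2\le K+Ck\log(e\Lambda).
\]
\end{proposition}

Since $\cL_k\subset\cX_k$, the two classes have asymptotically equal minimax risks as $k/n\to0$.

\begin{proof}
If $\Lambda\le2$, take $\hat x=y$. Otherwise $2k<n$, and we use four known facts.
\begin{enumerate}
\item The set $\cX_k=\{x:\rank H_{k+1}(x)\le k\}$ is the cone over a secant variety of the rational normal curve. It is irreducible, of complex dimension $2k$ and degree $\binom{n-k}k\le e^K$~\cite{eisenbud}.
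\item An algebraic set of pure complex dimension $d$ and degree $D$ has $2d$-dimensional volume at most $D\pi^dr^{2d}/d!$ in any ball of radius $r$. This volume is at least $\pi^dr^{2d}/d!$ if the center lies on the set~\cite{chirka}.
\item Let $Y_s=s\xi+B_s$, where $\xi$ is a finitely supported random vector and $B$ is an independent standard complex Brownian motion. The derivative in $s$ of the mutual information $\mathsf I(\xi;Y_s)$ is the Bayes risk $r(s)=\E\vnorm{\xi-\E[\xi\mid Y_s]}_2^2$, which is nonincreasing~\cite{gsv}.
\item The minimax risk is the supremum of the Bayes risks over finitely supported priors~\cite[Chapter~2]{lecam}.
\end{enumerate}

Let $\mathcal N$ be a maximal $\sqrt k$-separated subset of $\cX_k$. By Facts 1 and 2, a ball of radius $j\sqrt k$ contains at most $e^K(2j+1)^{4k}$ points of $\mathcal N$.

Let $\xi$ have a finitely supported law on $\cX_k$, and let $Z$ be a nearest point to $\xi$ in $\mathcal N$. Put $\epsilon=1/\Lambda$, and write $\mathsf H$ for entropy. By Fact 3 and the chain rule,
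\[
(1-\epsilon)r(1)\le\mathsf I(\xi;Y_1-Y_\epsilon\mid Y_\epsilon)\le\mathsf H(Z\mid Y_\epsilon)+\mathsf I(\xi;Y_1-Y_\epsilon\mid Y_\epsilon,Z).
\]
The last term is at most $\E\vnorm{\xi-Z}_2^2\le k$, by Fact 3 applied conditionally.

Let $\tilde x$ be the NST estimate from $Y_\epsilon/\epsilon$, whose noise variance is $\Lambda$. Put $j=1+\lfloor\vnorm{Z-\tilde x}_2/\sqrt k\rfloor$. Theorem~\ref{thm:rate} gives $\E\vnorm{\tilde x-\xi}_2^2\le Ck\Lambda^2$, so $\E j\le C\Lambda$. A positive integer variable satisfies $\mathsf H(j)\le1+\log\E j$. By the packing bound and Jensen's inequality,
\[
\mathsf H(Z\mid Y_\epsilon)\le\mathsf H(j)+K+4k\E\log(2j+1)\le K+Ck\log(e\Lambda).
\]
Since $\epsilon<1/2$ and $K/(1-\epsilon)\le K+2k$, we conclude that $r(1)\le K+Ck\log(e\Lambda)$. Fact 4 completes the proof.
\end{proof}

\end{document}
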